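**A Lower Bound on the Critical Order Parameter of the d=3 Random-Field Ising Antiferromagnet**

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the d=3 diluted antiferromagnet in a field, or the random-field Ising model, on its phase boundary at a temperature $T>0$. We prove that the order parameter at the center of a cube of radius $L$ with an ordered surface is at least $c\,(T/J)\,L^{-2}\ln L$, with $c$ an absolute constant. This exceeds the best previous rigorous bound by a logarithm, so pure power laws must satisfy $\beta<2\nu$ strictly. The result does not determine $\beta$, and it does not decide between the measured and the simulated values. For ground states with flat disorder we also prove that the mean domain-wall energy equals an electrical conductance.

---

The random-field Ising model (RFIM) is the simplest magnet in which frozen disorder couples to the order parameter. It is known to order in $d=3$ [1], and a diluted antiferromagnet in a uniform field is its standard realization [2]. Near the transition the staggered magnetization and the correlation length are expected to behave as

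$$M_s\sim t^{\beta},\qquad \xi\sim t^{-\nu},\tag{1}$$

where $t$ is the reduced temperature. By magnetic x-ray scattering on $\mathrm{Fe_{0.85}Zn_{0.15}F_2}$, Ye *et al.* found $\beta=0.16\pm0.02$ [3]. Ground-state calculations give $\beta\approx0.02$ and $\nu\approx1.4$ [4,5]. Both values are extrapolations, which makes it natural to ask what can be proved. What we prove here improves the rigorous bound on the critical order parameter, but it falls well short of improving either numerical estimate.

Rigorous information on how fast $M_s$ can vanish is scarce for two reasons. First, the correlation inequalities of the pure model, such as Simon's [6], are not available when the field takes both signs. Second, exponent relations such as that of Schwartz and Soffer [7] bound $\beta$ only in terms of further exponents that are themselves uncontrolled.

The best bound we know of is due to Aizenman and Peled [8] and to Aizenman, Harel and Peled [9]. They showed for the RFIM that if the influence of a boundary at distance $L$ falls below a small constant times $L^{-(d-1)}$, then it decays exponentially. In $d=3$ this gives $\beta/\nu\le2$. The threshold corresponds to a single thread of influence crossing the sample. We show that heat cuts any such thread unless its cross section grows at least as $\ln L$. The same mechanism governs percolation in narrow wedges [10].

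We take spins $s_x=\pm1$ on the simple cubic lattice, with

$$\mathcal H=-\sum_{\langle xy\rangle}J_{xy}s_xs_y-\sum_xh_xs_x,\qquad 0\le J_{xy}\le J .\tag{2}$$

The RFIM has $J_{xy}=J$ and independent, identically distributed $h_x$. The diluted Ising antiferromagnet takes the same form once the spins of one sublattice are reversed. Then $J_{xy}=J\epsilon_x\epsilon_y$ and $h_x=\pm H\epsilon_x$, where the $\epsilon_x\in\{0,1\}$ are independent occupation numbers and the sign is that of the sublattice. The two uniform states are then the two Néel states.

Let $Q_L(x)$ be the cube of sites within sup-distance $L$ of $x$. Let $\langle\cdot\rangle^\pm$ be the thermal average in it with all exterior spins equal to $\pm1$. The finite-size order parameter is

$$m(L)=\max_x\ \tfrac12\,\overline{\langle s_x\rangle^+_{Q_L(x)}-\langle s_x\rangle^-_{Q_L(x)}}\,,\tag{3}$$

where the bar is the disorder average and the maximum is over the two sublattices. By the FKG inequality [11], $m(L)$ decreases with $L$. Its limit is $M_s$.

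**Theorem 1.** *There are absolute constants $c>0$ and $L_0$ with the following property, for every $T>0$, field, concentration and field distribution. If*

$$m(L)<c\,\frac TJ\,\frac{\ln L}{L^2}\tag{4}$$

*for a single $L\ge L_0$, then $m(R)$ decays exponentially in $R$.*

The proof uses the two-copy representation of Refs. [9,12]. Fix the disorder and take two independent copies $s,s'$ of the system in a finite region. Call a site *up* if $(s_x,s'_x)=(+,-)$ and *down* if $(s_x,s'_x)=(-,+)$. Independently for each bond whose ends are both up or both down, declare the bond open with probability $1-e^{-4J_{xy}/T}$. All other bonds are closed. We need three properties.

(a) *With boundary conditions $+$ for $s$ and $-$ for $s'$,*

$$\tfrac12\big(\langle s_x\rangle^+-\langle s_x\rangle^-\big)=P(x\text{ is joined to the boundary by open bonds}).\tag{5}$$

On an up or down site the field term $h_x(s_x+s'_x)$ vanishes. A bond from such a site to a site where the copies agree has Boltzmann weight 1. A bond between two such sites has weight

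$$e^{-2J_{xy}/T}\big[1+(e^{4J_{xy}/T}-1)\,\mathbb 1(\text{same type})\big],$$

and the two terms correspond to a closed and an open bond. Exchanging the copies on an open cluster that avoids the boundary therefore preserves the weight. Such clusters contribute nothing to the mean of $s_x-s'_x$. Every cluster that reaches the boundary is up, which gives (5).

(b) *The probability that two given sets are joined by an open path of up sites is largest for the boundary conditions $(+,-)$.* Generate the bonds from independent uniform variables. The event is then increasing in $s$ and decreasing in $s'$, and the claim follows from FKG monotonicity.

(c) *Given the spins, the bonds are independent, and each is closed with probability at least $q=e^{-4J/T}$.* This holds by construction.

Now take a cube $Q_{3L}$, with any center, and impose $(+,-)$ on it. Let $\mathcal C$ be the set of sites joined to the boundary. Let $X$ be the event that $\mathcal C$ meets the concentric cube $Q_L$, and let $N=|\mathcal C\cap Q_{2L}|$. Each site of $Q_{2L}$ has its own cube of radius $L$ inside $Q_{3L}$. By (5) and FKG, the mean of $N$ over disorder, spins and bonds satisfies

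$$\mathbb E N\le(4L+1)^3m(L)\le125L^3m(L).\tag{6}$$

Reveal the disorder and all spins, and then reveal the bonds from the outside inward. For $k=2L,2L-1,\dots,L+1$, let $F_k$ be the set of sites at distance $k$ from the center that are joined to the boundary by open paths avoiding $Q_{k-1}$.

Each site of $F_k$ has at most one bond into $Q_{k-1}$, and these bonds are unrevealed when $F_k$ becomes known. By (c), they are all closed with conditional probability at least $q^{|F_k|}$. If they are all closed, $X$ fails, because an open path from the boundary must first enter $Q_{k-1}$ through one of them.

Fix $\kappa>0$. The sets $F_k$ are disjoint subsets of $\mathcal C\cap Q_{2L}$. If $N\le\kappa L/2$, at least $L/2$ of them therefore have $|F_k|\le\kappa$. For $X$ to occur, the exploration must pass each of the first $\lceil L/2\rceil$ such layers, and it does so each time with conditional probability at most $1-q^\kappa$. Hence

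$$\mathbb P\big(X,\ N\le\kappa L/2\big)\le(1-q^\kappa)^{L/2}.\tag{7}$$

Choose $\kappa=(T/8J)\ln L$, so that $q^\kappa=L^{-1/2}$. Equation (7), together with Markov's inequality applied to (6), gives

$$\mathbb P(X)\le e^{-\sqrt L/2}+2000\,\frac JT\,\frac{L^2m(L)}{\ln L}.\tag{8}$$

Put $p_0=12^{-343}$ and $c=p_0/4000$, and take $L_0$ so large that $e^{-\sqrt{L_0}/2}\le p_0/2$. Then (4) implies $\mathbb P(X)\le p_0$ for every choice of center.

The last step is a Peierls argument, as in Refs. [8,9]. Take $Q_R(x)$ with boundary conditions $(+,-)$. Tile space with cubes of radius $L$, one of them centered at $x$, and set $n=\lfloor R/(2L+1)\rfloor-2$.

An open path from $x$ to the boundary yields a self-avoiding path of $n$ steps on the lattice of tiles. There are at most $6^n$ such paths. For each tile $Q_L(v)$ on the path, an open path of up sites joins it to the boundary of $Q_{3L}(v)$.

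From any such path of tiles we can select at least $n/343$ tiles that are pairwise at least four tiles apart in sup-distance. Their enlarged cubes, boundaries included, are disjoint. Given the spins outside these cubes, the crossing events are independent. By (b), each has probability at most its value with $(+,-)$ on its own cube. These upper bounds depend on disjoint sets of disorder variables, and each has mean at most $p_0$. By (5),

$$m(R)\le6^n\,p_0^{\,n/343}=2^{-n},\tag{9}$$

which proves Theorem 1. ∎

The theorem has two consequences for Eq. (1). At $T>0$ the finite-volume quantity $m(L)$ is continuous in temperature, field and concentration. Condition (4) therefore defines an open set of parameters, on which $M_s=0$. It must fail throughout the ordered phase and on its boundary, so there

$$m(L)\ge c\,\frac TJ\,\frac{\ln L}{L^2}\qquad\text{for all }L\ge L_0 .\tag{10}$$

Next, in the ordered phase define $\xi$ as the smallest $L\ge L_0$ with $m(L)\le2M_s$. Equation (10) gives

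$$M_s\ge\frac c2\,\frac TJ\,\frac{\ln\xi}{\xi^2}.\tag{11}$$

If the transition occurs at $T>0$ and Eq. (1) holds up to constant factors with $\nu>0$, it follows that $\beta<2\nu$. The earlier bound allowed equality. We have not obtained any fixed number smaller than 2.

The thermal mechanism is absent at $T=0$, where the simulations are done. There is a second mechanism, which gains a full power of $L$. We can establish it exactly for one class of field distributions.

Consider the RFIM in a finite region whose boundary is divided into two parts, $a$ and $b$. Let $E_{+-}$ be the ground-state energy with $+$ on $a$ and $-$ on $b$, and similarly for the other choices. The wall energy is

$$W=E_{+-}+E_{-+}-E_{++}-E_{--}.\tag{12}$$

Let $U$ be the set of sites that are $+$ in all four ground states, $V$ the set that are $-$ in all four, and $D$ the remainder. By monotonicity, $D$ is the set where the $++$ and $--$ states differ. Let $G$ be the graph induced on $D$ and the boundary, with each of $a$ and $b$ collapsed to one vertex. Let $C(G)$ be its effective conductance between $a$ and $b$, with unit conductance on every bond.

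**Theorem 2.** *If the random fields have a density that is constant on $[-6J,6J]$, then*

$$\mathbb E\,[\,W\mid U,V,D\,]=4J\,C(G).\tag{13}$$

For $x\in D$, let $g_x$ be $h_x$ plus the exchange field from its neighbors in $U$ and $V$. Write $g(B)=\sum_{x\in B}g_x$, and let $|\partial B|$ be the number of bonds of $G$ leaving $B$. Up to ties, which have probability zero, a given partition $(U,V,D)$ occurs exactly when three conditions hold:

(i) With $U$ positive and all other spins negative, no subset of $U$ lowers the energy by flipping.

(ii) With $V$ negative and all other spins positive, no subset of $V$ lowers the energy by flipping.

(iii) $|g(B)|\le J|\partial B|$ for every $B\subset D$.

The conditions are clearly necessary. For sufficiency, recall that a state of a ferromagnet is a ground state if no set of equally oriented spins can be flipped with a gain. Consider the proposed $++$ state. Flips within $V$ are excluded by (ii). To flip a subset of $U\cup D$, first flip its part in $D$, which cannot lower the energy by (iii). Flipping its part in $U$ then costs at least as much as in (i), because all other spins are at least as high. The $--$ state is treated in the same way.

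Only (iii) involves the fields on $D$, and it forces $|h_x|\le6J$ there. Conditionally on $(U,V,D)$, the vector $g$ is therefore uniformly distributed on the polytope $Z_0$ defined by (iii).

By Gale's theorem [13], $Z_0$ is the set of divergences on $D$ of flows with magnitude at most $J$ on each bond, where $a$ and $b$ may absorb any amount. It is thus a sum of line segments, one for each bond. Its volume is a sum over bases of these segments [14], which are the spanning trees of the graph $G/ab$ obtained by merging $a$ and $b$. Writing $\tau$ for the number of spanning trees,

$$\mathrm{vol}\,Z_0=(2J)^{|D|}\,\tau(G/ab).\tag{14}$$

Now record also the flow $\phi$ injected at $a$. The feasible pairs $(g,\phi)$ form a polytope $Z$, whose volume is $(2J)^{|D|+1}\tau(G)$ by the same formula. For $g\in Z_0$, the allowed $\phi$ are those with $|\phi+g(B)|\le J|\partial(B\cup a)|$ for all $B\subset D$. They form an interval of length

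$$\min_B\big[J|\partial(B\cup a)|-g(B)\big]+\min_B\big[J|\partial(B\cup a)|+g(B)\big].\tag{15}$$

Up to terms that cancel in (12), $E_{++}=-g(D)$ and $E_{--}=g(D)$. Likewise $E_{+-}$ is $g(D)$ plus twice the first minimum in (15), and $E_{-+}$ is $-g(D)$ plus twice the second. The length (15) is therefore $W/2$, and

$$\mathbb E\,[\,W\mid U,V,D\,]=2\,\frac{\mathrm{vol}\,Z}{\mathrm{vol}\,Z_0}=4J\,\frac{\tau(G)}{\tau(G/ab)} .\tag{16}$$

By Kirchhoff's formula [15], the last ratio is $C(G)$. ∎

To see the gain, suppose that $a$ and $b$ are separated by a cubic shell of thickness $L$ that contains $N$ sites of $D$. Cutting $D$ along its thinnest layer gives the familiar estimate $W=O(JN/L)$, on which the argument of Ref. [8] is based. A linear trial potential across the shell gives $C(G)=O(N/L^2)$. By (13), the mean wall energy is thus $O(JN/L^2)$, smaller by a factor of $L$.

Flat distributions of this width are at or above the mean-field critical disorder, so Theorem 2 is not a statement about a critical point. For Gaussian fields the same argument shows that $g$ is a Gaussian vector restricted to $Z_0$. We have not been able to prove a comparable bound on $W$ in that case.

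The measured ratio $\beta/\nu\approx0.15$ and the simulated ratio $\beta/\nu\approx0.013$ both satisfy our inequality by a wide margin, and their disagreement remains unexplained. Theorem 1 shows that the previous rigorous threshold is never attained at positive temperature, for the diluted antiferromagnet as well as for the RFIM. Theorem 2 isolates a finite-dimensional problem whose Gaussian version would be a natural next step toward lowering the exponent itself.

---

[1] J. Z. Imbrie, Phys. Rev. Lett. **53**, 1747 (1984); J. Bricmont and A. Kupiainen, Phys. Rev. Lett. **59**, 1829 (1987).

[2] S. Fishman and A. Aharony, J. Phys. C **12**, L729 (1979); J. L. Cardy, Phys. Rev. B **29**, 505 (1984).

[3] F. Ye, L. Zhou, S. Larochelle, L. Lu, D. P. Belanger, M. Greven, and D. Lederman, arXiv:cond-mat/0202300.

[4] A. A. Middleton and D. S. Fisher, Phys. Rev. B **65**, 134411 (2002).

[5] N. G. Fytas and V. Martín-Mayor, Phys. Rev. Lett. **110**, 227201 (2013).

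[6] B. Simon, Commun. Math. Phys. **77**, 111 (1980).

[7] M. Schwartz and A. Soffer, Phys. Rev. Lett. **55**, 2499 (1985).

[8] M. Aizenman and R. Peled, arXiv:1808.08351; see in particular Appendix A.

[9] M. Aizenman, M. Harel, and R. Peled, arXiv:1907.06459; see in particular Proposition 6.2.

[10] G. R. Grimmett, J. Phys. A **16**, 599 (1983).

[11] C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).

[12] J. van den Berg, Commun. Math. Phys. **152**, 161 (1993); S. Sheffield, *Random Surfaces*, Astérisque **304** (2005).

[13] D. Gale, Pacific J. Math. **7**, 1073 (1957). The flow description of RFIM ground states is due to J.-C. Anglès d'Auriac, M. Preissmann, and R. Rammal, J. Physique Lett. **46**, 173 (1985).

[14] G. C. Shephard, Canad. J. Math. **26**, 302 (1974).

[15] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016), Chaps. 2 and 4.
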